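\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Branch continuation via Schauder's theorem]{Branch continuation into
the essential spectrum via Schauder's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ev\'equoz and Weth proved that the equation
\[
-\Delta u-\lambda u=Q(x)|u|^{p-2}u\qquad\text{in }\R^N,\quad N\ge3,
\]
with a compactly supported weight $Q\ge 0$ and a subcritical exponent $p>2$ has,
under a condition on either $p$ or $Q$, a connected set of nontrivial solutions
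which runs from $\lambda=-\infty$ into the essential spectrum of $-\Delta$. We give
a short, self-contained proof of their theorem. After normalization, the solutions
are the fixed points of a self-map of one convex set, so that no degree theory is
needed. The single a priori bound behind this reduction follows from an elementary
potential estimate, one rescaling and the minimum principle.
\end{abstract}

\maketitle

\section{Introduction and main result}

This note deals with connected sets of real solutions of the stationary nonlinear
Schr\"odinger equation
\begin{equation}\label{eq:main}
-\Delta u-\lambda u=Q(x)|u|^{p-2}u,\qquad x\in\R^N,
\end{equation}
where $N\ge3$, $p>2$ and $\lambda\in\R$. The classical bifurcation theory for such
equations, surveyed by Stuart in \cite{stuart}, describes solutions as $\lambda$
approaches the essential spectrum $[0,\infty)$ of $-\Delta$ from below. For
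$\lambda>0$ one has to allow solutions which oscillate and decay only like
$|x|^{\frac{1-N}{2}}$. Solutions of this kind were found for fixed $\lambda$ by
variational methods in \cite{EW14,EW15}. In \cite{EW}, Ev\'equoz and Weth showed
that one branch of solutions can pass from the first regime to the second.

We recall their terminology. Given an interval $J$ and a normed space $E$, a
\emph{global branch in $J\times E$} is a connected subset of $J\times E$ whose
projection to $J$ is onto. One of the following two hypotheses will be in force.
\begin{itemize}
\item[(A1)] $2<p<\frac{2(N-1)}{N-2}$, and $Q\in L^\infty(\R^N)\setminus\{0\}$ is
nonnegative and has compact support.
\item[(A2)] $2<p<\frac{2N}{N-2}$, and
$Q=\beta\,\dist(\cdot,\R^N\setminus\Omega)^\alpha$, where $\alpha>0$, the function
$\beta\in C(\R^N)$ is positive, and $\Omega\ne\varnothing$ is a bounded open set of
class $C^1$.
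\end{itemize}
Let $\nu=\frac{N-2}{2}$, let $y_\nu$ be the smallest positive zero of the Bessel
function $Y_\nu$ of the second kind, and put
\[
\lambda_Q=\Bigl(\frac{y_\nu}{\diam(\supp Q)}\Bigr)^2 .
\]

\begin{theorem}[{\cite[Theorem 1.1]{EW}}]\label{thm:main}
Let $N\ge3$, assume \textup{(A1)} or \textup{(A2)}, and let
$0<\Lambda^*<\lambda_Q$. There is a set $\cC$ of pairs $(\lambda,u)$, with $u$ a
nontrivial strong solution of \eqref{eq:main}, which is a global branch in
$(-\infty,\Lambda^*]\times L^s(\R^N)$ for every $s\in(\frac{2N}{N-1},\infty]$. Each
$(\lambda,u)\in\cC$ has the following properties.
\begin{itemize}
\item[(i)] $u\in C^{1,\gamma}_{loc}(\R^N)$ whenever $0<\gamma<1$.
\item[(ii)] In the case $\lambda\le0$, $u>0$ everywhere.
\item[(iii)] In the case $\lambda>0$, $u>0$ on $\supp Q$, and $u$ takes both signs
in $\R^N\setminus\supp Q$.
\end{itemize}
\end{theorem}

Our aim is a simpler proof of this theorem. The only earlier proof known to us is
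the one in \cite{EW}. There, positive solutions of an integral equation on
$\supp Q$ are bounded from above and from below, a fixed point index on an annulus
is computed, the Leray--Schauder principle is applied on compact parameter
intervals, and a limit of the resulting continua is taken. The estimates use the
Kenig--Ruiz--Sogge inequality, the Krein--Rutman theorem and an iterative
bootstrap. Under (A2) they also use three different rescalings and the Liouville
theorems of Gidas--Spruck \cite{GS} and Du--Li \cite{DL}. A third Liouville theorem,
from \cite{BCN}, yields (iii).

None of these results is used below. The main point is to exploit the homogeneity
of the nonlinearity and to solve for $w=u/\max u$ on $\supp Q$ rather than for $u$.
We apply the integral operator to $w^{p-1}$, add a constant if the maximum of the
result falls below a threshold, and divide by the new maximum. This maps the convex
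set $\{0\le w\le1\}$ into itself, and an upper bound for solutions shows that no
constant is added at a fixed point. The trivial solution has thus disappeared,
together with the lower bound and the index computation, and Schauder's theorem
gives the branch over the whole half-line at once. The upper bound takes a few
lines under (A1). Under (A2) we use one rescaling, whose limit weights are all
homogeneous up to a translation. Hence one Liouville lemma suffices, and we prove
it from the minimum principle.

Several ingredients are borrowed. From \cite{EW} we keep the reduction to
$\supp Q$, the comparison of the kernel with the Newtonian one, the use of Young's
inequality for the $L^s$-continuity, and the plan of obtaining upper bounds from an
$L^1$-estimate under (A1) and by blow-up under (A2). These two techniques originate
in \cite{BT} and \cite{GS}, respectively. Normalizing and perturbing a positive
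operator in order to apply Schauder's theorem is a classical device, see
\cite{Kr}. We claim no novelty for the Liouville lemma. Its proof is a short
version of the method of moving spheres with a fixed center, used by Reichel and Zou
\cite{RZ} and in great generality by Dai and Qin \cite{DQ1,DQ2}, combined with the
maximum principle on sets of small measure as in \cite{BN}. Finally, the
topological step is a half-line version of a theorem of Browder \cite{Br}. We
deduce it from Schauder's theorem by the argument of Solan and Solan \cite{SS}, in
the form given by Amster \cite[Section 2]{Am}.

Section~\ref{sec:prelim} contains the linear estimates and
Section~\ref{sec:bound} the a priori bound. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:branch}, and the topological step is carried out in the appendix.

\section{Notation and linear estimates}\label{sec:prelim}

From now on we assume (A1) or (A2) and write
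\[
q=p-1,\qquad S=\supp Q,\qquad r_Q=\diam S,\qquad B_R=\{x\in\R^N:|x|<R\}.
\]
Thus $1<q<\frac{N}{N-2}$ under (A1) and $1<q<\frac{N+2}{N-2}$ under (A2). The
maximum norm of $C(S)$ is denoted by $\|\cdot\|$ and the norm of $L^s(\R^N)$ by
$\|\cdot\|_s$. The letters $c$ and $C$ stand for positive constants which may
change from line to line.

We use the standard interior regularity for the Laplacian, see
\cite[Chapters 4 and 9]{GT}. If $u$ and its distributional Laplacian are bounded in
$B_{2R}$, then $u\in W^{2,\ell}(B_R)$ for all $\ell<\infty$, and
\begin{equation}\label{eq:reg}
\|u\|_{C^{1,\gamma}(\overline{B_R})}\le C(N,R,\gamma)
\bigl(\|u\|_{L^\infty(B_{2R})}+\|\Delta u\|_{L^\infty(B_{2R})}\bigr)
\qquad\text{for }0<\gamma<1.
\end{equation}
If $\Delta u$ is also locally H\"older continuous, then $u$ is of class $C^2$.

Let $\Psi_0(x)=\frac{\Gamma(\nu)}{4\pi^{N/2}}|x|^{2-N}$ be the Newtonian kernel.
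For $f\in L^1(\R^N)\cap L^\infty(\R^N)$, splitting the convolution at distance $r$
gives $|\Psi_0*f|\le C(r^2\|f\|_\infty+r^{2-N}\|f\|_1)$. With
$r^N=\|f\|_1/\|f\|_\infty$ this becomes
\begin{equation}\label{eq:pot}
\|\Psi_0*f\|_\infty\le C\,\|f\|_1^{\frac2N}\,\|f\|_\infty^{\frac{N-2}{N}} .
\end{equation}

The usual real fundamental solution of $-\Delta-\lambda$ (see \cite{gelfand}) can
be written as
\[
\Psi_\lambda(x)=\chi(\lambda|x|^2)\,\Psi_0(x),
\]
where $\chi(0)=1$ and, with the Macdonald function $K_\nu$,
\[
\chi(-t^2)=\frac{2}{\Gamma(\nu)}\Bigl(\frac t2\Bigr)^{\nu}K_\nu(t),\qquad
\chi(t^2)=-\frac{\pi}{\Gamma(\nu)}\Bigl(\frac t2\Bigr)^{\nu}Y_\nu(t)
\qquad\text{for }t>0.
\]
Both expressions tend to $1$ as $t\to0$. Moreover, $K_\nu>0$, and $K_\nu(t)$,
$Y_\nu(t)$ are $O(t^{-1/2})$ as $t\to\infty$; see \cite[Chapter 5]{lebedev}. Hence
$\chi$ is continuous on $\R$ and positive on $(-\infty,y_\nu^2)$. In particular,
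$\Psi_\lambda>0$ for $\lambda\le0$. Furthermore, for every compact interval $I$,
\begin{equation}\label{eq:decay}
|\Psi_\lambda(x)|\le C|x|^{2-N}(1+|x|)^{\frac{N-3}{2}}
\qquad\text{for }\lambda\in I,\ x\neq0 .
\end{equation}
If $I\subset(-\infty,\lambda_Q)$, we may fix $\eps>0$ with
$\lambda(r_Q+\eps)^2<y_\nu^2$ for all $\lambda\in I$, and then
\begin{equation}\label{eq:comp}
c\,\Psi_0(x)\le\Psi_\lambda(x)\le C\,\Psi_0(x)
\qquad\text{for }\lambda\in I,\ 0<|x|\le r_Q+\eps .
\end{equation}

For $\lambda\in\R$ and $f\in C(S)$ we define
\[
\mK_\lambda f(x)=\int_S\Psi_\lambda(x-y)Q(y)f(y)\,dy,\qquad x\in\R^N,
\]
and we use the same symbol for the restriction of this function to $S$.

\begin{lemma}\label{lem:K}
\textup{(a)} For $\frac{2N}{N-1}<s\le\infty$, the operator
$\mK_\lambda:C(S)\to L^s(\R^N)$ is bounded and depends continuously on $\lambda$ in
the operator norm.

\textup{(b)} The function $u=\mK_\lambda f$ lies in
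$W^{2,\ell}_{loc}(\R^N)\cap C^{1,\gamma}_{loc}(\R^N)$ for all $\ell<\infty$ and
$\gamma\in(0,1)$, and $-\Delta u-\lambda u=Qf$ a.e.\ in $\R^N$.

\textup{(c)} The map $\R\times C(S)\to C(S)$, $(\lambda,f)\mapsto\mK_\lambda f$, is
continuous and takes bounded sets to relatively compact sets.
\end{lemma}

\begin{proof}
By Young's inequality,
\[
\|g*(Qf)\|_s\le\bigl(\|g\|_{L^1(B_1)}\|Q\|_s
+\|g\|_{L^s(\R^N\setminus B_1)}\|Q\|_1\bigr)\|f\| .
\]
For $g=\Psi_\lambda$, both norms of $g$ are finite by \eqref{eq:decay}. For
$g=\Psi_{\lambda'}-\Psi_\lambda$ they tend to $0$ as $\lambda'\to\lambda$, because
$g\to0$ locally uniformly in $\R^N\setminus\{0\}$ and \eqref{eq:decay} controls $g$
uniformly near $0$ and near infinity. This proves (a). In particular, $u$ is
bounded. It solves the equation in (b) in the sense of distributions, so (b) follows
from interior regularity. Part (c) follows from (a) with $s=\infty$, from
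\eqref{eq:reg} and from the Arzel\`a--Ascoli theorem.
\end{proof}

\section{An a priori bound for nonnegative solutions}\label{sec:bound}

We begin with the Liouville lemma, which is needed only under (A2).

\begin{lemma}\label{lem:liouville}
Let $1<q<\frac{N+2}{N-2}$ and $\sigma\ge0$. Let $W\in C(\R^N)$ satisfy $W\ge0$,
$W\not\equiv0$ and $W(rx)=r^\sigma W(x)$ for $r>0$, $x\in\R^N$. Then every bounded
nonnegative solution $v\in C^2(\R^N)$ of $-\Delta v=Wv^q$ vanishes identically.
\end{lemma}

\begin{proof}
Suppose that $v\not\equiv0$. Since $v$ is superharmonic, it is positive. For $r>0$
we compare $v_r(x)=v(rx)$ with its Kelvin transform
$\tilde v_r(x)=|x|^{2-N}v_r(x/|x|^2)$ in the punctured ball
$B'=B_1\setminus\{0\}$. We have $-\Delta v_r=r^{2+\sigma}Wv_r^q$ and
$\Delta\tilde v_r(x)=|x|^{-N-2}(\Delta v_r)(x/|x|^2)$. Hence $h_r=\tilde v_r-v_r$
satisfies
\begin{equation}\label{eq:h}
-\Delta h_r=r^{2+\sigma}W\bigl(|x|^{-\tau}\tilde v_r^{\,q}-v_r^q\bigr)
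\quad\text{in }B',\qquad h_r=0\quad\text{on }\partial B_1,
\end{equation}
where $\tau=N+2+2\sigma-q(N-2)>0$. Let $E_r=\{x\in B':h_r(x)<0\}$.

\smallskip
\emph{Step 1: There is $c>0$ such that $r^{2+\sigma}|E_r|^{2/N}\ge c$ whenever
$E_r\ne\varnothing$.}
Put $\eta=\sup_{E_r}(-h_r)\in(0,\|v\|_\infty]$ and
$L=q\|v\|_\infty^{q-1}\sup_{B_1}W$. In the open set $E_r$ we have
$0<\tilde v_r<v_r$, so $-\Delta h_r\ge-Lr^{2+\sigma}\eta$ by \eqref{eq:h} and the
mean value theorem. For $\kappa>0$, the function
\[
h_r+Lr^{2+\sigma}\eta\,\Psi_0*1_{E_r}+\kappa\Psi_0
\]
is therefore superharmonic in $E_r$. It is nonnegative on
$\partial E_r\setminus\{0\}$, where $h_r=0$, and it tends to $+\infty$ at the
origin. By the minimum principle it is nonnegative in $E_r$. Letting $\kappa\to0$
and using \eqref{eq:pot}, we get $\eta\le CLr^{2+\sigma}|E_r|^{2/N}\eta$, as
required.

\smallskip
\emph{Step 2: $E_r=\varnothing$ for all $r>0$.}
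The set $G=\{r>0:E_r=\varnothing\}$ is closed in $(0,\infty)$, because $h_r(x)$ is
continuous in $r$. It contains all small $r$ by Step 1. It remains to see that $G$
is open. If $r\in G$, the right-hand side of \eqref{eq:h} is at least
$r^{2+\sigma}W(|x|^{-\tau}-1)v_r^q$, which is nonnegative and not identically zero
in $B'$. By the strong minimum principle, $h_r>0$ in $B'$. As $r'\to r$, it follows
that $1_{E_{r'}}\to0$ pointwise, and hence $|E_{r'}|\to0$. By Step 1, $r'\in G$ for
$r'$ close to $r$.

\smallskip
\emph{Step 3: Conclusion.}
Let $m(R)=\min_{\overline{B_R}}v=\min_{\partial B_R}v$. For $R>1$ and $|e|=1$, the
inequality $h_{\sqrt R}(e/\sqrt R)\ge0$ reads $R^{\nu}v(Re)\ge v(e)$. Thus
\begin{equation}\label{eq:lower}
m(R)\ge m(1)R^{-\nu}.
\end{equation}
The function $\zeta=\Psi_0*(W1_{B_1})$ is continuous, positive, and tends to $0$ at
infinity. Since $v_R-R^{2+\sigma}m(R)^q\zeta$ is superharmonic in $\R^N$, it is
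nonnegative by the minimum principle. Taking the minimum over $\overline{B_1}$
gives $m(R)\ge cR^{2+\sigma}m(R)^q$. Together with \eqref{eq:lower}, this yields
\[
1\ge cR^{2+\sigma-\nu(q-1)}=cR^{\tau/2}\qquad\text{for all }R>1,
\]
which is impossible.
\end{proof}

The next bound is all that we need to know about the nonlinear problem.

\begin{proposition}\label{prop:bound}
For every compact interval $I\subset(-\infty,\lambda_Q)$ there is $C_I>0$ such that
$\|u\|\le C_I$ whenever $\lambda\in I$, $t\in[0,\infty)$, and $u\in C(S)$ is a
nonnegative solution of
\begin{equation}\label{eq:t}
u=\mK_\lambda(u^q)+t\qquad\text{on }S.
\end{equation}
\end{proposition}

\begin{proof}[Proof under \textup{(A1)}]
Let $m=\int_SQu^q\,dx$. By \eqref{eq:comp} we have $u\ge c(m+t)$ on $S$. Inserting
this into the definition of $m$ gives $m\ge c(m+t)^q$, and so $m+t\le C$. Now
\eqref{eq:comp} and \eqref{eq:pot} yield
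\[
\|u\|\le t+Cm^{\frac2N}\|u\|^{\frac{q(N-2)}{N}}\le C+C\|u\|^{\frac{q(N-2)}{N}} .
\]
The last exponent is less than $1$, and the bound follows.
\end{proof}

\begin{proof}[Proof under \textup{(A2)}]
Here $S=\overline\Omega$. Suppose that $(\lambda_n,t_n,u_n)$ are solutions as in
the statement with $M_n=\|u_n\|\to\infty$. We extend $u_n$ to $\R^N$ by the
right-hand side of \eqref{eq:t}. If $\bar x$ is a point of $S$ nearest to $x$, then
$|\bar x-y|\le2|x-y|$ for all $y\in S$. Hence \eqref{eq:comp} gives
\begin{equation}\label{eq:nbhd}
0\le t_n\le u_n(x)\le Cu_n(\bar x)\le CM_n\qquad\text{if }\dist(x,S)<\eps .
\end{equation}
Choose $x_n\in S$ with $u_n(x_n)=M_n$. Write $d=\dist(\cdot,\R^N\setminus\Omega)$
and $d_n=d(x_n)$, and define $\rho_n>0$ by
\[
M_n^{q-1}\rho_n^2\,(d_n+\rho_n)^\alpha=1 .
\]
Then $\rho_n^{2+\alpha}\le M_n^{1-q}\to0$. By \eqref{eq:nbhd} and
Lemma~\ref{lem:K}(b), the functions $v_n(y)=u_n(x_n+\rho_ny)/M_n$ satisfy
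$v_n(0)=1$ and, uniformly for $|y|<\eps/\rho_n$,
\begin{equation}\label{eq:vn}
0\le v_n\le C,\qquad
-\Delta v_n=\beta(x_n+\rho_ny)
\Bigl(\frac{d(x_n+\rho_ny)}{d_n+\rho_n}\Bigr)^{\alpha}v_n^q+O(\rho_n^2),
\end{equation}
the error term being $\lambda_n\rho_n^2(v_n-t_n/M_n)$.

Along a subsequence, $x_n\to x^*\in\overline\Omega$ and
$d_n/(d_n+\rho_n)\to\theta\in[0,1]$. We claim that, in suitable orthonormal
coordinates,
\begin{equation}\label{eq:dist}
\frac{d(x_n+\rho_ny)}{d_n+\rho_n}\to\bigl(\theta+(1-\theta)y_N\bigr)_+
\qquad\text{locally uniformly in }y\in\R^N .
\end{equation}
If $x^*\in\Omega$, then $\theta=1$ and this is clear. Otherwise $\Omega$ is given
near $x^*$ by $\varphi>0$, where $\varphi(x)=x_N-g(x_1,\dots,x_{N-1})$ is of class
$C^1$ and $\nabla\varphi(x^*)=e_N$. The Lipschitz constant of $g$ tends to $0$ as
the neighborhood shrinks, so $d(x)=(1+o(1))\varphi(x)_+$ as $x\to x^*$. In
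particular, $\varphi(x_n)=(1+o(1))d_n$. Since also
$\varphi(x_n+\rho_ny)=\varphi(x_n)+\rho_ny_N+o(\rho_n)$ locally uniformly in $y$,
we obtain \eqref{eq:dist}.

By \eqref{eq:vn}, \eqref{eq:dist} and \eqref{eq:reg}, a subsequence of $(v_n)$
converges in $C^1_{loc}(\R^N)$ to a bounded function $v\ge0$ with $v(0)=1$ and
\[
-\Delta v=\beta(x^*)\bigl(\theta+(1-\theta)y_N\bigr)_+^\alpha\,v^q
\qquad\text{in }\R^N .
\]
The right-hand side is locally H\"older continuous, so $v\in C^2(\R^N)$. If
$\theta=1$, the weight is a positive constant. If $\theta<1$, it is a translate of
a positive multiple of $(y_N)_+^\alpha$. This contradicts
Lemma~\ref{lem:liouville} with $\sigma=0$ or $\sigma=\alpha$, respectively.
\end{proof}

\section{Construction of the global branch}\label{sec:branch}

We fix $\Lambda^*\in(0,\lambda_Q)$ and put $J=(-\infty,\Lambda^*]$.

\begin{theorem}\label{thm:branch}
There is a global branch in $J\times C(S)$ consisting of pairs $(\lambda,u)$ with
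$u=\mK_\lambda(u^q)>0$ on $S$.
\end{theorem}

\begin{proof}
The bound of Proposition~\ref{prop:bound} is locally uniform in $\lambda$. We can
therefore choose a continuous function $\delta:J\to(0,\infty)$ such that
\begin{equation}\label{eq:delta}
\|u\|^{1-q}>\delta(\lambda)
\end{equation}
for all nonnegative solutions $u\ne0$ of \eqref{eq:t} with $\lambda\in J$ and
$t\ge0$. Let $D=\{w\in C(S):0\le w\le1\}$. For $(\lambda,w)\in J\times D$ we set
\[
k=\|\mK_\lambda(w^q)\|,\qquad \mu=\max\{k,\delta(\lambda)\},\qquad
T(\lambda,w)=\frac{\mK_\lambda(w^q)+\mu-k}{\mu}.
\]
By \eqref{eq:comp} we have $\mK_\lambda(w^q)\ge0$ on $S$. Hence $T(\lambda,w)\in D$
and $\|T(\lambda,w)\|=1$. By Lemma~\ref{lem:K}(c), $\mu$ and $T$ are continuous
functions of $(\lambda,w)$, and $T(I\times D)$ is relatively compact for each
compact $I\subset J$. Proposition~\ref{prop:browder} in the appendix thus provides
a global branch in $J\times C(S)$ of pairs $(\lambda,w)\in J\times D$ with
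$T(\lambda,w)=w$.

For such a pair, the function $u=\mu^{-\frac1{q-1}}w$ satisfies
\[
u=\mK_\lambda(u^q)+\mu^{-\frac q{q-1}}(\mu-k)\quad\text{on }S,
\qquad \|u\|^{1-q}=\mu .
\]
By \eqref{eq:delta} we get $\mu>\delta(\lambda)$. This means that $\mu=k$, and so
$u=\mK_\lambda(u^q)$. As $u\neq0$, the function $Qu^q$ does not vanish a.e., and
\eqref{eq:comp} gives $u>0$ on $S$. The image of our branch under the continuous
map $(\lambda,w)\mapsto(\lambda,u)$ is the required set.
\end{proof}

It remains to pass from $S$ to the whole space.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each pair $(\lambda,u)$ on the branch of Theorem~\ref{thm:branch}, we extend
$u$ to $\R^N$ as $\mK_\lambda(u^q)$. Let $\cC$ be the set of the extended pairs. By
Lemma~\ref{lem:K}(a), $\cC$ is a global branch in $J\times L^s(\R^N)$ for every
$s\in(\frac{2N}{N-1},\infty]$. By Lemma~\ref{lem:K}(b), it consists of strong
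solutions of \eqref{eq:main} which satisfy (i). They are positive on $S$, and (ii)
holds because $\Psi_\lambda>0$ for $\lambda\le0$.

Let $\lambda>0$. By continuity, $u$ is positive in a neighborhood of the compact
set $S$, and hence at some points outside $S$. For (iii) we only have to exclude
that $u\ge0$ in $\R^N$. In that case $-\Delta u\ge\lambda u$. Take a ball
$B\supset S$ so large that its first Dirichlet eigenvalue $\lambda_1$ is less than
$\lambda$, and let $\phi>0$ be a corresponding eigenfunction. Its outer normal
derivative $\partial_n\phi$ is nonpositive, so Green's formula gives
\[
\lambda\int_Bu\phi\le\int_B(-\Delta u)\phi
=\lambda_1\int_Bu\phi+\int_{\partial B}u\,\partial_n\phi\le\lambda_1\int_Bu\phi .
\]
This is impossible, since $\int_Bu\phi>0$.
\end{proof}

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}

Here we prove the version of Browder's theorem which entered the proof of
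Theorem~\ref{thm:branch}. The case of a compact parameter interval can be found in
\cite{Br,SS,Am}.

\begin{proposition}\label{prop:browder}
Let $D$ be a nonempty closed convex subset of a Banach space $E$, and let
$J=(-\infty,b]$. Let $T:J\times D\to D$ be continuous, with $T([a,b]\times D)$
relatively compact for every $a\le b$. Then
$X=\{(\lambda,w)\in J\times D:T(\lambda,w)=w\}$ contains a global branch in
$J\times E$.
\end{proposition}

We use two textbook facts. The first is Schauder's theorem: a continuous self-map
of a nonempty closed convex subset of a Banach space has a fixed point if its range
is relatively compact \cite[Corollary 11.2]{GT}. The second is that, in a compact
metric space, the component of a point is the intersection of the open and closed
sets containing that point \cite[Theorem 6.1.23]{En}.

\begin{proof}[Proof of Proposition~\ref{prop:browder}]
The sets $X_a=X\cap([a,b]\times D)$, $a\le b$, are compact. Suppose that $X$
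contains no global branch, and let $z\in X_b$. The component of $z$ in $X$ projects
onto a proper subinterval of $J$ containing $b$, so it lies in $(a,b]\times D$ for
some $a<b$. By the second fact and compactness, some open and closed subset $A_z$
of $X_a$ contains $z$ and misses $\{a\}\times D$. Then $A_z$ is compact and open in
$X$. Finitely many of these sets cover $X_b$, and their union $A$ is again compact
and open in $X$.

Now fix $a<b$ with $A\subset(a,b]\times D$. The sets $A$ and $X\setminus A$ are
disjoint and closed in $J\times D$. By Urysohn's lemma there is a continuous
function $\psi:J\times D\to[a,b]$ which equals $a$ on $A$ and $b$ on
$X\setminus A$. By Schauder's theorem, the self-map $(\psi,T)$ of $[a,b]\times D$
has a fixed point $(\lambda,w)$, and this point belongs to $X$. If it lies in $A$,
then $\lambda=a$, contrary to the choice of $a$. If it lies in $X\setminus A$, then
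$\lambda=b$, contrary to $X_b\subset A$.
\end{proof}

\end{document}
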